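\documentclass[reqno,12pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem{exam}[theorem]{Example}

\newcommand{\gin}{\mathrm{gin}}
\newcommand{\init}{\mathrm{in}}
\newcommand{\R}[1]{R_{[#1]}}

\begin{document}
\title[Kalai's conjecture on squeezed spheres]{An elementary proof of Kalai's conjecture on squeezed spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kalai conjectured, and Murai proved, that the shifted order ideal which defines a squeezed sphere can be read off from the generic initial ideal of the sphere. We give a short proof over every infinite field. It reduces the problem to powers of the ideals $(x_1,\dots,x_a)$, where it becomes the statement that certain products of linear forms span all forms of their degree. Neither free resolutions nor the Cohen--Macaulay property are used. The same reduction also gives a short proof of Murai's theorem on stable operators.
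\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $K$ is an infinite field and $\R n=K[x_1,\dots,x_n]$ has the standard grading. Initial ideals $\init(I)$ and generic initial ideals $\gin(I)$ refer to the degree reverse lexicographic order with $x_1>\cdots>x_n$. The Stanley--Reisner ideal of a simplicial complex $\Gamma$ on $[n]=\{1,\dots,n\}$ is denoted by $I_\Gamma$.

Take $n>d>0$ and put $m=n-d-1$. A nonempty set $U$ of monomials of $\R m$ is a \emph{shifted order ideal} if it is closed under taking divisors and under replacing a factor $x_i$ by $x_j$ with $i<j\le m$. Building on work of Billera and Lee \cite{BL}, Kalai \cite{K1} attached to each such $U$ of degree at most $\lfloor\frac{d+1}2\rfloor$ a simplicial $d$-ball $B_d(U)$. Its boundary is the \emph{squeezed sphere} $S_d(U)$. In the opposite direction, a $(d-1)$-dimensional complex $\Gamma$ on $[n]$ gives the set
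\[
U(\Gamma)=\{u\in\R m: u\text{ is a monomial and }u\notin\gin(I_\Gamma)\}.
\]
The following statement was conjectured by Kalai (\cite{K2}, \cite[Problem 24]{K3}) and proved by Murai \cite[Theorem 4.2]{M1}.

\begin{mainthm}
If $U\subset\R{n-d-1}$ is a shifted order ideal of degree at most $\lfloor\frac d2\rfloor$, then $U(S_d(U))=U$.
\end{mainthm}

Murai's proof goes through stable operators, which are maps on monomials preserving inclusions and graded Betti numbers of strongly stable ideals. He shows that $\gin$ inverts every such operator, using projective dimensions and an induction on the number of variables. He then checks, by linear quotients and the Eliahou--Kervaire formula, that a particular operator is stable. Finally he identifies $I_{B_d(U)}$ as a value of this operator, with the help of the Cohen--Macaulay property and the $h$-vector of $B_d(U)$. The later works \cite{M2} and \cite{JN} on squeezed spheres and squeezed complexes rely on these results. Related theorems are proved in \cite{BCR} for distractions and, in characteristic $0$, in \cite{BNT} for shifted complexes and in \cite{EHQ} for $t$-spread ideals. The last two proofs also combine an induction on the number of variables with a comparison of Betti numbers.

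Our proof replaces the first two steps by two short lemmas, and the third by a direct count. Write $P_a=(x_1,\dots,x_a)$. If $U$ is generated by a single monomial, the monomials outside $U$ generate a sum of powers $P_a^t$, and every $U$ is a union of order ideals of this kind. Once Hilbert functions are known to agree, it is therefore enough to show that the relevant powers $P_a^t$ lie in the initial ideal (Lemma \ref{reduction}). For the reverse lexicographic order this only asks that some products of linear forms span all forms of degree $t$ in $a$ variables (Lemma \ref{span}). We need nothing from the literature beyond the basic properties of initial ideals, and we never determine the generators of $I_{B_d(U)}$.

Several ingredients have earlier sources. Playing inclusions against equality of Hilbert functions is an idea taken from \cite{BNT} and \cite{M1}, and the passage from the ball to the sphere follows \cite{M1}. The decomposition in \S1 belongs to the known dictionary between strongly stable ideals and posets of monotone maps \cite{F1,F2}; compare also \cite{FMS}. The combinatorial facts of \S2 are known from \cite{BL,K1,M1}, and we prove them directly. The contribution of this paper is the reduction to the ideals $P_a^t$ and its combination with Lemma \ref{span}.

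The reduction is carried out in \S1, and the faces of squeezed balls are described in \S2. Kalai's conjecture is proved in \S3. In \S4, which is not needed for the conjecture, we deduce the theorem on stable operators from the same reduction.

\section{Initial ideals and shifted order ideals}

A matrix $\varphi=(c_{ij})\in GL_n(K)$ acts on $\R n$ by $\varphi(x_j)=\sum_i c_{ij}x_i$. For a graded ideal $I$, the ideal $\init(\varphi(I))$ has the same Hilbert function as $I$, and it equals $\gin(I)$ for all $\varphi$ in a nonempty Zariski open set \cite[Theorems 15.3 and 15.18]{E}. Since $K$ is infinite, finitely many nonempty open subsets of $GL_n(K)$ have a common point.

In this section $n\ge m\ge0$ are arbitrary. It is often required that a shifted order ideal contain $x_1,\dots,x_m$. We do not require this.

Encode a monomial $u=x_{i_1}\cdots x_{i_k}\in\R m$, where $i_1\le\dots\le i_k$, by the nondecreasing sequence
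\[
(u(1),u(2),\dots)=(i_1,\dots,i_k,m+1,m+1,\dots).
\]
Define a partial order by letting $u\le v$ if $u(t)\le v(t)$ for all $t$. Deleting a factor or raising an index can only increase the entries of the sequence. Conversely, if $u\le v$, then $v$ arises from a divisor of $u$ by raising indices. So a nonempty set $U$ is a shifted order ideal exactly when $u\in U$ and $u\le v$ imply $v\in U$.

For such a set, let $I(U)\subset\R n$ be the ideal generated by the monomials of $\R m$ outside $U$. The monomials outside $I(U)$ are the products of an element of $U$ and a monomial in $x_{m+1},\dots,x_n$. Hence the Hilbert series of $\R n/I(U)$ is
\begin{equation}\label{series}
\sum_{u\in U}\frac{z^{\deg u}}{(1-z)^{n-m}}.
\end{equation}
We set $P_a=(x_1,\dots,x_a)\subset\R n$ and $P_0=0$. For $a\le m$, a monomial $v\in\R m$ lies in $P_a^t$ if and only if $v(t)\le a$.

\begin{lemma}\label{reduction}
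Let $U\subset\R m$ be a shifted order ideal of degree at most $k$. Suppose that for every shifted order ideal $V\subset U$ we are given a graded ideal $J(V)\subset\R n$ such that
\begin{itemize}
\item[(i)] $J(U)\subset J(V)$;
\item[(ii)] $J(V)$ has the Hilbert function of $I(V)$;
\item[(iii)] $P_a^t\subset I(V)$ implies $P_a^t\subset J(V)$, for $1\le a\le m$ and $1\le t\le k+1$.
\end{itemize}
Then $J(U)=I(U)$.
\end{lemma}

\begin{proof}
For $u\in U$ put $V_u=\{v:u\le v\}\subset U$. A monomial $v\in\R m$ is outside $V_u$ if and only if $v(t)<u(t)$ for some $t$. We may take $t\le k+1$ here, because $u(k+1)=m+1$. Thus
\[
I(V_u)=\sum_{t=1}^{k+1}P_{u(t)-1}^{\,t}.
\]
Now (iii) gives $I(V_u)\subset J(V_u)$, and by (ii) these ideals are equal. Since $U$ is the union of the sets $V_u$, condition (i) yields
\[
J(U)\subset\bigcap_{u\in U}J(V_u)=\bigcap_{u\in U}I(V_u)=I(U).
\]
A second use of (ii) finishes the proof.
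\end{proof}

\begin{exam}
Let $m=3$ and $U=\{1,x_1,x_2,x_3,x_1x_3,x_2^2,x_2x_3,x_3^2\}$. Then $U=V_{x_1x_3}\cup V_{x_2^2}$, and correspondingly
\[
I(U)=(x_1^2,x_1x_2)+P_3^3=(P_2^2+P_3^3)\cap(P_1+P_3^3).
\]
The set $V_{x_2^2}$ omits $x_1$, which is why we allow variables to be missing.
\end{exam}

\section{Faces of squeezed balls and squeezed spheres}

In this section and the next, $n>d>0$, $m=n-d-1$, and $U\subset\R m$ is a shifted order ideal of degree at most $\lfloor\frac{d+1}2\rfloor$. A simplicial complex on $[n]$ need not use every vertex.

For a monomial $u\in\R m$ and $t\ge1$, put
\[
D_t(u)=\{u(t)+2t-2,\ u(t)+2t-1\}.
\]
These pairs are disjoint and come in increasing order. For $u\in U$ of degree $k$, Kalai's facet is the $(d+1)$-element set
\[
F(u)=D_1(u)\cup\dots\cup D_k(u)\cup\{m+2k+1,\dots,n\}
=[n]\cap\bigcup_{t\ge1}D_t(u).
\]
The squeezed ball $B_d(U)$ is the complex with facets $F(u)$, $u\in U$. Its boundary $S_d(U)$ is generated by the $d$-element faces that lie in only one facet. For any monomial $v\in\R m$ we also put
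\[
T(v)=\{v(t)+2t-2:1\le t\le\deg v\}.
\]
Note that $T(u)\subset F(u)$ for $u\in U$. The set $T(v)$ is the support of Murai's monomial $\alpha^2(v)$, and the next lemma is implicit in the proof of \cite[Proposition 4.1]{M1}.

\begin{lemma}\label{order}
Let $w\in U$ and let $v\in\R m$ be a monomial. If $T(v)\subset F(w)$, then $w\le v$. In particular, $T(v)\notin B_d(U)$ whenever $v\notin U$.
\end{lemma}

\begin{proof}
No two elements of $T(v)$ are consecutive, so they lie in different pairs $D_s(w)$. The $t$-th smallest of them therefore lies in $D_t(w)$ or in a later pair. This gives $w(t)\le v(t)$ for $t\le\deg v$. For larger $t$ we have $v(t)=m+1\ge w(t)$.
\end{proof}

The following partition is the one underlying Kalai's shelling of $B_d(U)$.

\begin{lemma}\label{hilbert}
Every face $G$ of $B_d(U)$ satisfies $T(u)\subset G\subset F(u)$ for exactly one $u\in U$. Consequently $I_{B_d(U)}$ has the Hilbert function of $I(U)$.
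\end{lemma}

\begin{proof}
If both $u$ and $w$ have this property, then $w\le u\le w$ by Lemma \ref{order}. For existence, choose $u\in U$ maximal subject to $G\subset F(u)$. Suppose that $p=u(t)+2t-2\notin G$ for some $t\le\deg u$. Let $s$ be the last index with $u(s)=u(t)$, and obtain $v\in U$ from $u$ by adding $1$ to the entries $u(t),\dots,u(s)$. The set $D_t(u)\cup\dots\cup D_s(u)$ is an interval starting at $p$. Passing to $v$ moves this interval one step to the right and fixes the other pairs. Hence $G\subset F(u)\setminus\{p\}\subset F(v)$, contrary to the maximality of $u$.

The monomials whose support lies between $T(u)$ and $F(u)$ have generating function $z^{\deg u}/(1-z)^{d+1}$. Summing over $u\in U$ shows that the Hilbert series of $\R n/I_{B_d(U)}$ is (\ref{series}).
\end{proof}

Choosing $u$ minimal instead of maximal gives the case of \cite[Lemma 2.2]{M1} that we need.

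\begin{lemma}\label{boundary}
If $U$ has degree at most $\lfloor\frac d2\rfloor$, then every face $G$ of $B_d(U)$ with $|G|\le\lfloor\frac d2\rfloor$ belongs to $S_d(U)$.
\end{lemma}

\begin{proof}
Choose $u\in U$ minimal subject to $G\subset F(u)$. As $|G\cup T(u)|\le d$, there is a $d$-element set $H$ with $G\cup T(u)\subset H\subset F(u)$. If $H\subset F(w)$ with $w\in U$, then $w\le u$ by Lemma \ref{order}, and so $w=u$ by minimality. Thus $H$ lies in only one facet, and $G\subset H\in S_d(U)$.
\end{proof}

\section{Generic initial ideals and Kalai's conjecture}

We start with a lemma from linear algebra, proved by the familiar deletion--restriction induction for products of linear forms. Call a set of integers \emph{sparse} if no two of its elements are consecutive.

\begin{lemma}\label{span}
Let $a,t\ge1$, and let $\ell_1,\dots,\ell_{a+2t-2}$ be linear forms in $A=\R a$, any $a$ of which are linearly independent. Then the products $\prod_{p\in G}\ell_p$, taken over the sparse $t$-element sets $G\subset[a+2t-2]$, span the space $A_t$ of forms of degree $t$.
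\end{lemma}

\begin{proof}
If $t=1$, the forms are a basis of $A_1$. If $a=1$, the nonzero product $\ell_1\ell_3\cdots\ell_{2t-1}$ spans $A_t$. Let $a,t\ge2$ and use induction on $a+t$. By the case $(a,t-1)$, applied to $\ell_3,\dots,\ell_{a+2t-2}$, the products with $1\in G$ span $\ell_1A_{t-1}$. The ring $A/(\ell_1)$ is a polynomial ring in $a-1$ variables, in which any $a-1$ of $\ell_2,\dots,\ell_{a+2t-2}$ are linearly independent. By the case $(a-1,t)$, the products with $1\notin G$ span $A_t/\ell_1A_{t-1}$.
\end{proof}

Call $\varphi\in GL_n(K)$ \emph{admissible} if, for $1\le a\le m$, all $a\times a$ minors taken from its first $a$ rows are nonzero. This condition is Zariski open. It holds for the Vandermonde matrix $c_{ij}=\lambda_j^{i-1}$ with distinct $\lambda_1,\dots,\lambda_n\in K$.

\begin{proposition}\label{ball}
For every admissible $\varphi$ we have $\init(\varphi(I_{B_d(U)}))=I(U)$. In particular, $\gin(I_{B_d(U)})=I(U)$.
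\end{proposition}

\begin{proof}
We apply Lemma \ref{reduction} with $k=\lfloor\frac{d+1}2\rfloor$ and $J(V)=\init(\varphi(I_{B_d(V)}))$. Condition (i) holds because $B_d(V)\subset B_d(U)$, and (ii) follows from Lemma \ref{hilbert}.

For (iii), suppose that $P_a^t\subset I(V)$ with $1\le a\le m$ and $1\le t\le k+1$. Then $a+2t-2\le n$. A sparse set $\{p_1<\dots<p_t\}\subset[a+2t-2]$ equals $T(v)$ for the monomial $v=x_{p_1}x_{p_2-2}\cdots x_{p_t-2t+2}$, which lies in $P_a^t$ and hence not in $V$. So $x_{p_1}\cdots x_{p_t}\in I_{B_d(V)}$ by Lemma \ref{order}.

Let $\pi:\R n\to\R a$ be the map setting $x_{a+1},\dots,x_n$ equal to $0$. Since $\varphi$ is admissible, Lemma \ref{span} applies to the forms $\ell_p=\pi(\varphi(x_p))$. It shows that every monomial $w\in\R a$ of degree $t$ equals $\pi(f)$ for some form $f\in\varphi(I_{B_d(V)})$ of degree $t$. Each other monomial of $f$ involves one of $x_{a+1},\dots,x_n$, and so is smaller than $w$ in the reverse lexicographic order. Hence $w=\init(f)\in J(V)$, and $P_a^t\subset J(V)$.
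\end{proof}

\begin{theorem}\label{main}
If $U\subset\R{n-d-1}$ is a shifted order ideal of degree at most $\lfloor\frac d2\rfloor$, then $U(S_d(U))=U$.
\end{theorem}

\begin{proof}
The ideal $I_{S_d(U)}$ contains $I_{B_d(U)}$, and by Lemma \ref{boundary} the two agree in degrees at most $\lfloor\frac d2\rfloor$. Choose an admissible $\varphi$ with $\init(\varphi(I_{S_d(U)}))=\gin(I_{S_d(U)})$. By Proposition \ref{ball}, $\gin(I_{S_d(U)})$ contains $I(U)$ and agrees with it in degrees at most $\lfloor\frac d2\rfloor$. The containment gives $U(S_d(U))\subset U$. The agreement gives the opposite inclusion, since $U$ has no monomials of higher degree.
\end{proof}

\section{Stable operators}

Let $\R\infty=K[x_1,x_2,\dots]$. A monomial ideal is \emph{strongly stable} if its monomials remain in it when a factor $x_j$ is replaced by $x_i$ with $i<j$. For a finitely generated monomial ideal of $\R\infty$, the graded Betti numbers and the generic initial ideal are computed in any $\R n$ containing its generators. The choice of $n$ does not matter (see \cite[Lemma 3.3]{BNT}).

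Let $\sigma$ be a map from the set of monomials of $\R\infty$ to itself, and let $\sigma(I)$ be the ideal generated by the images of the minimal monomial generators of $I$. Following \cite{M1}, we call $\sigma$ a \emph{stable operator} if, on finitely generated strongly stable ideals, $I\mapsto\sigma(I)$ preserves inclusions and graded Betti numbers.

Here we need one further standard fact, due to Bayer and Stillman (see \cite[Theorems 15.13 and 19.9]{E}). If $L\subset\R n$ is a graded ideal and $\R n/L$ has projective dimension at most $a$, then $\gin(L)$ is generated by monomials of $\R a$.

\begin{theorem}[{Murai \cite[Theorem 1.6]{M1}}]
Every stable operator $\sigma$ satisfies $\gin(\sigma(I))=I$ for all finitely generated strongly stable ideals $I\subset\R\infty$.
\end{theorem}

\begin{proof}
Put $\Phi(I)=\gin(\sigma(I))$. Then $\Phi$ preserves inclusions, and it preserves Hilbert functions in any sufficiently large $\R n$. In particular, it fixes the unit ideal.

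The quotient by $P_a^t$ has projective dimension at most $a$, and so the same holds for $\sigma(P_a^t)$. Hence $\Phi(P_a^t)$ is generated by monomials of $\R a$. By its Hilbert function these have degree at least $t$. Therefore $\Phi(P_a^t)\subset P_a^t$, and equality follows.

Now let $I$ be a proper strongly stable ideal generated in $\R m$, and fix $k\ge0$. The monomials of $\R m$ of degree at most $k$ outside $I$ form a shifted order ideal $U$, and $I(U)=I+P_m^{k+1}$. Choose $n$ large enough for the finitely many ideals involved. The ideals $I(V)$ are strongly stable, and by what we have just shown, $J(V)=\Phi(I(V))$ satisfies the hypotheses of Lemma \ref{reduction}. Thus
\[
\Phi(I)\subset\Phi(I(U))=I+P_m^{k+1}.
\]
As $k$ is arbitrary, $\Phi(I)\subset I$. The two ideals have the same Hilbert function, so they are equal.
\end{proof}

\end{document}
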